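# List coloring digraphs with a forbidden subdivision

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Mader, graphs with no subdivision of a fixed graph have bounded degeneracy, and hence bounded list chromatic number. In digraphs, even large in-degrees and out-degrees do not force all subdivisions. We prove a directed form of Mader's theorem in which sparsity is required of a set of arcs meeting the short cycles, rather than of the whole digraph. If $D$ has no subdivision of a fixed digraph with $m$ arcs and no isolated vertex, then, for every $s$, a set of arcs of degeneracy $O(m^2s^2)$ meets all directed cycles of length at most $s$. Consequently, large list dichromatic number forces either a subdivision of any given digraph or a long induced directed cycle. We also bound the list dichromatic number of an arbitrary digraph in terms of the circulations it carries.

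## 1. Introduction

Our digraphs are finite and have no loops or parallel arcs, but may have digons. Paths and cycles are always directed. A cycle is *induced* if its vertex set spans no further arc.

The *dichromatic number* $\vec\chi(D)$, due to Neumann-Lara [13], is the fewest colors needed to color $V(D)$ without a monochromatic cycle. The *list dichromatic number* $\vec\chi_\ell(D)$ is the least $k$ for which such a coloring can be chosen from any lists of size $k$. A *subdivision* of a digraph $F$ is obtained by replacing its arcs with internally disjoint paths. We write $\overleftrightarrow{K_t}$ for the digraph on $t$ vertices with all $t(t-1)$ arcs.

Bensmail, Harutyunyan and Le [3] began the systematic study of $\vec\chi_\ell$, asking how much of the theory of list coloring carries over to digraphs. A basic part of that theory concerns excluded subdivisions. Mader [9] showed that graphs with no subdivision of $K_t$ have bounded degeneracy. The correct order is $t^2$, by Bollobás and Thomason [4] and Komlós and Szemerédi [7]. Such graphs therefore have bounded list chromatic number. Alon [2] proved that, conversely, a bound on the list chromatic number always implies a bound on the degeneracy.

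Two kinds of results are known for digraphs.

- **Degrees.** Large minimum out-degree forces a subdivision of every acyclic digraph. This conjecture of Mader [10] was recently proved in [15]. However, large minimum in-degree and out-degree do not force a subdivision of $\overleftrightarrow{K_3}$; see [10] and the discussion in [12].
- **Ordinary coloring.** Aboulker, Cohen, Havet, Lochet, Moura and Thomassé [1] proved that large dichromatic number forces a subdivision of every digraph. Better bounds for particular digraphs appear in [6, 12].

Neither gives a constant bound on $\vec\chi_\ell$ when $\overleftrightarrow{K_t}$ is excluded. Combining [1] with the inequality $\vec\chi_\ell(D)=O(\vec\chi(D)\log n)$ from [3] gives only $O_t(\log n)$ for digraphs of order $n$.

We replace degeneracy with the following notion. A set $J$ of arcs is *$d$-sparse* if each arc of $J$ can be assigned to one of its two ends so that no vertex receives more than $d$ arcs. Our main result is the following.

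**Theorem 1.1.** *Let $F$ be a digraph with $t$ vertices and $m\ge1$ arcs, and let $D$ be a digraph with no subdivision of $F$. For every integer $s\ge2$, there is a $(16m^2s^2+4ts)$-sparse set of arcs meeting every cycle of $D$ of length at most $s$.*

Apply this with $s=2$ to a graph whose edges have been replaced by digons. Every digon must be met, so we recover Mader's theorem, with a bound of order $t^4$. For list coloring we obtain the following.

**Theorem 1.2.** *Let $F$ and $D$ be as in Theorem 1.1, and let $s\ge 2$. If $D$ has no induced cycle of length greater than $s$, then*
$$\vec\chi_\ell(D)\le 32m^2s^2+8ts+1 .$$

Thus list dichromatic number $Ct^4s^2$, for an absolute constant $C$, forces a subdivision of $\overleftrightarrow{K_t}$ or an induced cycle longer than $s$. The bound depends on neither the order nor the degrees of $D$.

These results are partial in two respects. We have not removed the hypothesis on induced cycles from Theorem 1.2. We also do not settle the question of [3] on the list dichromatic number of oriented planar graphs.

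The proof builds on the argument of [1], which obtains one path of the subdivision at a time from a pair of breadth-first searches. The arcs between consecutive levels of such a search may form a dense graph. This is harmless for ordinary coloring, but it is an obstacle for list coloring. We let the search pass freely through a random set of vertices. The arcs between levels then become sparse in expectation, while the levels still supply the paths.

Section 2 introduces these random layerings. Section 3 proves the two theorems and shows that they do not follow from a bound on degrees. Section 4 gives an upper bound valid for all digraphs, and Section 5 lists open questions.

## 2. Sparse sets and random layerings

We first record how sparse sets are used.

**Observation 2.1.** *If a $d$-sparse set $J$ meets every induced cycle of $D$, then $\vec\chi_\ell(D)\le2d+1$.*

*Proof.* Let $H$ be the undirected graph on $V(D)$ formed by the arcs of $J$. Any $q$ vertices span at most $dq$ edges of $H$, so $H$ is $2d$-degenerate. It can therefore be properly colored from any lists of size $2d+1$.

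Suppose that a color class contains a cycle of $D$. A shortest such cycle is induced, so it has an arc in $J$. The ends of this arc have different colors, a contradiction. ∎

Let $Z$ be a strongly connected digraph, let $r\in V(Z)$, and let $X\subseteq V(Z)$. Put $L_0=\{r\}$. Given $L_0,\dots,L_j$, write $S_j=L_0\cup\dots\cup L_j$. Let $L_{j+1}$ consist of the vertices outside $S_j$ that can be reached from $S_j$ by a path whose internal vertices all lie in $X$.

In particular, $L_{j+1}$ contains every out-neighbor of $S_j$ outside $S_j$. Since $Z$ is strongly connected, the nonempty sets $L_j$ partition $V(Z)$. We call them the *out-layers* of $(Z,r,X)$. The *in-layers* are the out-layers of the digraph obtained by reversing all arcs.

**Lemma 2.2.** *If $v\in L_j$ with $j\ge1$, then there is a path from $r$ to $v$ all of whose vertices other than $v$ lie in $S_{j-1}\cup X$.*

*Proof.* Let $w\in L_j$. A path witnessing this can be chosen to meet $S_{j-1}$ only in its first vertex. Its internal vertices then lie in $X\cap L_j$. By induction on $j$, every vertex of $S_j$ is therefore reachable from $r$ within $Z[S_j]$.

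Now take such a witnessing path for $v$. Precede it by a path within $Z[S_{j-1}]$ from $r$ to its first vertex. ∎

The next lemma is the reason for choosing $X$ at random.

**Lemma 2.3.** *Let $0<p<1$, and let $X$ contain each vertex of $Z$ independently with probability $p$. For every vertex $v$, the expected number of in-neighbors of $v$ lying in earlier out-layers than $v$ is at most $1/p$.*

*Proof.* The number is $0$ if $v=r$. It is $1$ if $r$ is an in-neighbor of $v$, since then $v\in L_1$. Assume that neither holds.

We reveal $X$ while building the layers. To build $L_{j+1}$, start a queue with the out-neighbors of $S_j$ outside $S_j$. Examine the vertices of the queue one at a time, revealing whether each belongs to $X$. When one does, append those of its out-neighbors that are outside $S_j$ and have not yet been queued. The vertices examined before the queue becomes empty are exactly those of $L_{j+1}$.

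Every vertex other than $r$ is examined exactly once, and the next vertex to be examined depends only on earlier answers. Hence each examined vertex belongs to $X$ with probability $p$, conditionally on the past.

Let $N$ count the in-neighbors of $v$ examined before any in-neighbor of $v$ is found in $X$. If none is ever found in $X$, count them all. Then $\mathbb P[N\ge i]\le(1-p)^i$, so $\mathbb E[N]\le 1/p$.

If an in-neighbor of $v$ lies in $X\cap L_j$, then $v\in S_j$. Thus no in-neighbor of $v$ in $X$ lies in an earlier layer than $v$. Layers are examined in order, so every in-neighbor of $v$ in an earlier layer is counted by $N$. ∎

## 3. Digraphs with a forbidden subdivision

### 3.1. A random set of arcs

We first meet all the cycles, of any length, that avoid a small random set of vertices.

**Theorem 3.1.** *Let $F$ have $t$ vertices and $m\ge1$ arcs, let $D$ have no subdivision of $F$, and let $0<p<1$. There are a random set $X$ of vertices, a random set $J$ of arcs, and an assignment of each arc of $J$ to one of its ends, such that:*

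1. *every cycle of $D$ disjoint from $X$ has an arc in $J$;*
2. *every vertex belongs to $X$ with probability at most $mp$;*
3. *the expected number of arcs assigned to any given vertex is at most $2m/p+t$.*

*Proof.* We construct sets $V(D)=V_0\supseteq V_1\supseteq\dots\supseteq V_m$, together with a partition $\mathcal P_i$ of each $V_i$ into sets inducing strongly connected subdigraphs. Let $\mathcal P_0$ be the partition into strong components. Initially, $J$ is empty.

For $i=1,\dots,m$, round $i$ proceeds as follows.

(a) Fix a root $r_Z$ in each $Z\in\mathcal P_{i-1}$.

(b) Form $X_i$ by choosing each vertex of $V_{i-1}$ independently with probability $p$. Put $V_i=V_{i-1}\setminus X_i$.

(c) For each $Z\in\mathcal P_{i-1}$, form the out-layers and the in-layers of $(D[Z],r_Z,X_i\cap Z)$.

(d) Add to $J$ each arc $uv$ of $D[Z]$ such that $u$ is in an earlier out-layer than $v$, and assign it to $v$. Add also each arc $uv$ of $D[Z]$ such that $v$ is in an earlier in-layer than $u$, and assign it to $u$.

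(e) For each out-layer $L^+$ and each in-layer $L^-$ of the same set $Z$, put into $\mathcal P_i$ the vertex sets of the strong components of $D[(L^+\cap L^-)\setminus X_i]$.

After round $m$, add to $J$ every arc with both ends in one member of $\mathcal P_m$, and assign it to its head. An arc added more than once keeps only its first assignment. Finally, let $X=X_1\cup\dots\cup X_m$.

**Claim.** *Every member of $\mathcal P_m$ has fewer than $t$ vertices.*

Suppose that $Z_m\in\mathcal P_m$ has at least $t$ vertices. It lies in a chain
$$Z_0\supseteq Z_1\supseteq\dots\supseteq Z_m,\qquad Z_i\in\mathcal P_i .$$
Identify $V(F)$ with $t$ vertices of $Z_m$, and list the arcs of $F$ as $a_1b_1,\dots,a_mb_m$.

Fix $i$, and let $r$ be the root of $Z_{i-1}$. The set $Z_i$ avoids $X_i$ and lies in a single out-layer of $Z_{i-1}$. This layer is not $\{r\}$, because $|Z_i|\ge t\ge2$. By Lemma 2.2, there is a path in $D[Z_{i-1}]$ from $r$ to $b_i$ that meets $Z_i$ only in $b_i$. The same argument for in-layers gives a path in $D[Z_{i-1}]$ from $a_i$ to $r$ that meets $Z_i$ only in $a_i$.

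The union of these two paths contains a path $P_i$ from $a_i$ to $b_i$ whose internal vertices lie in $Z_{i-1}\setminus Z_i$. The sets $Z_{i-1}\setminus Z_i$ are pairwise disjoint and avoid $Z_m$. Hence $P_1,\dots,P_m$, with the chosen $t$ vertices, form a subdivision of $F$. This contradiction proves the claim.

For (1), let $C$ be a cycle disjoint from $X$ with no arc in $J$. It lies in a member of $\mathcal P_0$. Suppose that it lies in $Z\in\mathcal P_{i-1}$. By (d), the out-layer index never increases along $C$, and the in-layer index never decreases. Both indices are therefore constant on $C$. Since $C$ avoids $X_i$, it lies in a member of $\mathcal P_i$. By induction, $C$ lies in a member of $\mathcal P_m$. All its arcs then belong to $J$, a contradiction.

Property (2) follows from the union bound.

For (3), fix a vertex $v$ and condition on the rounds before round $i$. If $v\notin V_{i-1}$, it receives no arc in round $i$. Otherwise, apply Lemma 2.3 to the member of $\mathcal P_{i-1}$ containing $v$ and to its reverse. This shows that $v$ receives at most $2/p$ arcs in expectation during round $i$. The two layerings use the same set $X_i$, but linearity of expectation requires no independence between them. By the claim, $v$ receives fewer than $t$ arcs after round $m$. Summing gives (3). ∎

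### 3.2. Short cycles

We now pass to one fixed set of arcs whose sparsity holds at every vertex.

*Proof of Theorem 1.1.* Apply Theorem 3.1 with $p=1/(2ms)$. For an arc $e$ and an end $v$ of $e$, let
$$q(e,v)=\mathbb P[\,e\in J\text{ and }e\text{ is assigned to }v\,].$$
By (3), every vertex $v$ satisfies
$$\sum_{e} q(e,v)\le 4m^2s+t,$$
where the sum is over the arcs incident with $v$.

Let $J^*$ consist of the arcs $e$ that have an end $v$ with $q(e,v)\ge1/(4s)$. Assign each arc of $J^*$ to such an end. No vertex receives more than
$$4s(4m^2s+t)=16m^2s^2+4ts$$
arcs, so $J^*$ has the required sparsity.

Let $C$ be a cycle of length at most $s$. By (2), it meets $X$ with probability at most $smp=1/2$. By (1), it has an arc in $J$ with probability at least $1/2$. Therefore
$$\sum_{uv\in A(C)}\bigl(q(uv,u)+q(uv,v)\bigr)\ge\frac12 .$$
This sum has at most $2s$ terms, so one of them is at least $1/(4s)$. The corresponding arc of $C$ belongs to $J^*$. ∎

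*Proof of Theorem 1.2.* The set given by Theorem 1.1 meets every induced cycle. Apply Observation 2.1. ∎

**Corollary 3.2.** *Let $s\ge2$, and let $D$ have no subdivision of $\overleftrightarrow{K_t}$, where $t\ge 2$. If $D$ has no induced directed path on $s$ vertices, then $\vec\chi_\ell(D)=O(t^4s^2)$.*

*Proof.* An induced cycle longer than $s$ contains an induced path on $s$ vertices. Apply Theorem 1.2 with $m=t(t-1)$. ∎

### 3.3. Degrees are not bounded

The hypotheses of Theorem 1.2 do not give a vertex of small in-degree or out-degree. The following example is a variant of the tree constructions used for this purpose by Mader [10] and by DeVos, McDonald, Mohar and Scheide [5].

**Proposition 3.3.** *For every $k\ge1$, there is a strongly connected digraph with all in-degrees and out-degrees at least $k$, no induced cycle of length greater than $3$, and no subdivision of $\overleftrightarrow{K_4}$.*

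*Proof.* Take a complete $k$-ary tree of depth $k$, directed away from its root. Add an arc from every leaf to each of its $k$ ancestors, and call the result $T$. Every vertex of $T$ has out-degree $k$. Every cycle contains a leaf and its parent, so every induced cycle is a digon.

If $u$ lies outside the subtree rooted at $v$, then every path from $u$ to $v$ ends with the arc from the parent of $v$. Any two distinct vertices can be named $u$ and $v$ so that this applies. In a subdivision of $\overleftrightarrow{K_3}$, however, each ordered pair of branch vertices is joined by two arc-disjoint paths. Hence $T$ has no such subdivision.

Let $T'$ be a disjoint copy of $T$ with all arcs reversed, and let $z$ be a new vertex. Add all arcs from $T'$ to $T$, from $T$ to $z$, and from $z$ to $T'$. The resulting digraph $D$ is strongly connected, and all its in-degrees and out-degrees are at least $k$.

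A cycle avoiding $z$ lies in $T$ or in $T'$. A cycle through $z$ meets both $T$ and $T'$, so its vertex set contains a directed triangle. Thus induced cycles have length at most $3$.

Deleting one vertex from a subdivision of $\overleftrightarrow{K_4}$ leaves a subdivision of $\overleftrightarrow{K_3}$. The strong components of $D-z$ are $T$ and $T'$, and neither contains one. ∎

## 4. A general upper bound on $\vec\chi_\ell$

Sparse sets of arcs also give a bound that requires no hypothesis on cycle lengths.

A *circulation* is a function $f:A(D)\to\mathbb R_{\ge0}$ whose inflow and outflow agree at every vertex $v$. Denote this common value by $f(v)$. Call $f$ *$k$-spread* if it is not identically zero and
$$f(uv)\le \frac1k\min\{f(u),f(v)\}\qquad\text{for every arc }uv .$$

The support of such a circulation has minimum in-degree and out-degree at least $k$. The converse fails, because a digraph of large minimum degree need not admit weights that are both balanced and spread.

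**Theorem 4.1.** *Let $k$ be a positive integer. If $D$ has no $k$-spread circulation, then a $(2k-2)$-sparse set of arcs meets all its cycles. In particular, $\vec\chi_\ell(D)\le4k-3$.*

*Proof.* Maximize $\sum_e f(e)$ over the circulations satisfying, for every arc $uv$,
$$kf(uv)-\sum_{wv\in A(D)}f(wv)\le0,\qquad kf(uv)-\sum_{uw\in A(D)}f(uw)\le0 .$$
Only the zero circulation is feasible, so the optimum is $0$.

By linear programming duality, there are real numbers $\pi(v)$ and nonnegative numbers $a(e)$ and $b(e)$ such that every arc $uv$ satisfies
$$\pi(v)-\pi(u)+\bigl(k\,a(uv)-\alpha(v)\bigr)+\bigl(k\,b(uv)-\beta(u)\bigr)\ge1 ,$$
where
$$\alpha(v)=\sum_{wv\in A(D)}a(wv),\qquad \beta(u)=\sum_{uw\in A(D)}b(uw).$$

Put $uv$ in $J$ and assign it to $v$ if $k\,a(uv)>\alpha(v)$. Otherwise, put it in $J$ and assign it to $u$ if $k\,b(uv)>\beta(u)$. Each vertex receives at most $k-1$ arcs of each kind, so $J$ is $(2k-2)$-sparse.

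Every arc $uv\notin J$ satisfies $\pi(v)\ge\pi(u)+1$. Hence $J$ meets every cycle, and Observation 2.1 applies. ∎

## 5. Conclusion

The length $s$ enters the proof of Theorem 1.1 twice. A cycle must avoid the random set $X$ with constant probability, and the probability that it meets $J$ is shared among its arcs. We do not know whether any dependence on $s$ is necessary.

**Question 5.1.** *Does every digraph with sufficiently large list dichromatic number contain a subdivision of $\overleftrightarrow{K_t}$?*

By Observation 2.1, it would suffice to find a set of arcs, with sparsity bounded in terms of $t$, meeting all cycles of a digraph with no such subdivision. A union of two sparse sets is sparse. Theorem 1.1 therefore reduces this stronger statement to digraphs with no cycle shorter than any prescribed function of $t$.

The planar question of [3] calls for the exact bound $2$, which the present method cannot give. For ordinary coloring, this is Neumann-Lara's conjecture [14], proved by Li and Mohar [8] for digraphs with no directed triangle. By the standard duality between Hamiltonian cycles and partitions into two induced forests, the recent proof of Barnette's conjecture [11] also gives it when the underlying graph is $3$-colorable.
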